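\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tp}{\widetilde{\pi}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\cross}{\mathrm{cross}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Scaling relations and widths of crossings\\ in Poisson Boolean percolation with arbitrary radii}
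\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For which laws of the radii does planar Poisson Boolean percolation obey the near-critical theory of Bernoulli percolation? We show that it does whenever the discs do not cover the plane, that is, whenever the radii have a finite second moment. Under this assumption alone, we prove Kesten's scaling relations for the characteristic length and for the occupied and vacant percolation probabilities, and we find the order of the maximal widths of critical crossings. We also prove that adding a few discs with another law acts like a change of intensity. In particular, the critical intensity is differentiable along mixtures of laws.

\medskip
\noindent\textbf{MSC2020 classes:} 60K35; 60G55
\end{abstract}

\section{Introduction}

Kesten \cite{Kes87} discovered that planar Bernoulli percolation close to its critical point is governed by arm probabilities at the critical point. The four-arm probability gives the scale at which the model ceases to look critical, and the one-arm probability at that scale gives the density of the infinite cluster. These \emph{scaling relations} are explained in \cite{Nol08,Wer09}. They were later proved for Voronoi percolation \cite{Van19} and for the random-cluster model \cite{DCM22}.

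Boolean percolation, introduced by Gilbert \cite{Gil61}, is a union of randomly placed discs; the standard reference is \cite{MR96}. When the radii are unbounded, its correlations may decay arbitrarily slowly. Ahlberg, Tassion and Teixeira \cite{ATT18a,ATT18b} nevertheless proved that its phase transition is sharp for every law of the radii for which the model is non-trivial. To our knowledge, the finer theory has been confined to bounded radii. For unit discs, Bhattacharjee, Peccati and Yogeshwaran \cite{BPY24} proved that the critical four-arm probability is quasi-multiplicative. Manolescu and Santoro \cite{MS22} sketched Kesten's argument for unit discs and used it to estimate how wide a crossing of a large square can be. They expected that conditions on the law of the radii would be needed both near $0$ and near $\infty$, and their first open question asks for an extension to unbounded radii.

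We show that, at and near the critical point, no such condition is needed.

\subsection{Framework}

Let $\mu$ be a probability measure on $(0,\infty)$. Under $\P_\lambda$, let $\eta$ be a Poisson process of closed discs $B(x,\rho)$ with intensity $\lambda\,dx\,\mu(d\rho)$. Their union is the \emph{occupied set} $\OO$, and $\V=\R^2\setminus\OO$ is the \emph{vacant set}. Our only assumption is
\begin{equation}\label{eq:moment}
\int\rho^2\,\mu(d\rho)<\infty .
\end{equation}
If it fails, then $\OO=\R^2$ almost surely, for every $\lambda>0$ \cite{MR96}.

Write $\cross(a,b)$ for the event that an occupied path in $[-a,a]\times[-b,b]$ joins its left and right sides, and $\cross(n)=\cross(n,n)$. A star denotes the corresponding vacant event. By \cite[Theorem 1.1]{ATT18a}, there is a critical intensity $\lambda_c=\lambda_c(\mu)\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] $\P_\lambda[\cross(n)]$ tends to $0$ if $\lambda<\lambda_c$, and to $1$ if $\lambda>\lambda_c$.
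\item[(ii)] There is $\delta_0>0$ such that $\P_{\lambda_c}[\cross(a,b)]\in[2\delta_0,1-2\delta_0]$ whenever $n\ge1$ and $a,b\in[n/2,2n]$.
\end{itemize}

\subsection{Results}

Set $B_r=B(0,r)$ and $\Ann(r,R)=\{r\le|z|\le R\}$. We call ``occupied'' and ``vacant'' the two \emph{colours}. An \emph{arm} of an annulus is a path of one colour in it which joins its two boundary circles. Let $A_4(r,R)$ be the event that $\Ann(r,R)$ has four arms of alternating colours, and set
\[
\pi_4(n)=\P_{\lambda_c}[A_4(1,n)],\qquad \alpha_n=\frac1{n^2\pi_4(n)} .
\]
Let $\pi_1(n)$ and $\pi_1^*(n)$ be the critical probabilities that $0$ is joined to $\partial B_n$ in $\OO$ and in $\V$. Let $\theta(\lambda)$ and $\theta^*(\lambda)$ be the probabilities that $0$ lies in an unbounded component of $\OO$ and of $\V$. For $\delta\in(0,\delta_0]$, the \emph{characteristic length} is
\[
L(\lambda)=L_\delta(\lambda)=\inf\{n\ge1:\ \P_\lambda[\cross(n)]\notin(\delta,1-\delta)\}.
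\]
We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$.

\begin{theorem}[scaling relations]\label{thm:scaling}
Assume \eqref{eq:moment} and fix $\delta\in(0,\delta_0]$. For $\lambda$ close enough to $\lambda_c$,
\begin{align}
|\lambda-\lambda_c|\,L(\lambda)^2\,\pi_4(L(\lambda))&\asymp1 &&\text{if }\lambda\ne\lambda_c,\label{eq:kesten}\\
\theta(\lambda)&\asymp\pi_1(L(\lambda))&&\text{if }\lambda>\lambda_c,\label{eq:theta}\\
\theta^*(\lambda)&\asymp\pi^*_1(L(\lambda))&&\text{if }\lambda<\lambda_c.\label{eq:thetastar}
\end{align}
Moreover, $\alpha_n\le Cn^{-c}$ for some $c,C>0$.
\end{theorem}

As in \cite{MS22}, the maximal occupied and vacant \emph{widths} are $\w_n=2\sup_\gamma\dist(\gamma,\V)$ and $\w_n^*=2\sup_\gamma\dist(\gamma,\OO)$, where $\gamma$ ranges over the left--right crossings of $[-n,n]^2$.

\begin{theorem}[widths of critical crossings]\label{thm:width}
Assume \eqref{eq:moment}. For every $\delta>0$ there are $c,C>0$ such that, for all large $n$,
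\begin{align*}
\P_{\lambda_c}\big[c\,\alpha_n\le\w_n^*\le C\alpha_n\;\big|\;\cross^*(n)\big]&\ge1-\delta,\\
\P_{\lambda_c}\big[c\sqrt{\alpha_n}\le\w_n\le C\sqrt{\alpha_n}\;\big|\;\cross(n)\big]&\ge1-\delta.
\end{align*}
\end{theorem}

The last theorem says that, in the critical window, a disc matters only through an ``effective area'' $\varphi(\rho)$. For a finite measure $\nu$ on $(0,\infty)$, let $\P_\nu$ be the law of the Poisson process of discs with intensity $dx\,\nu(d\rho)$, so that $\P_\lambda=\P_{\lambda\mu}$.

\begin{theorem}[changing the law of the radii]\label{thm:univ}
Assume \eqref{eq:moment}. There is a continuous non-decreasing function $\varphi$, with $0\le\varphi(\rho)\le C\rho^2$ and $\int\varphi\,d\mu=1$, which has the following property. Let $\mu'$ be any law satisfying \eqref{eq:moment} and set $\kappa=\int\varphi\,d\mu'$. Then, for every $A>0$,
\[
\P_{\lambda\mu+u\mu'}[\cross(n)]-\P_{\lambda+\kappa u}[\cross(n)]\xrightarrow[n\to\infty]{}0
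\]
uniformly in $|\lambda-\lambda_c|\le A\alpha_n$ and $0\le u\le A\alpha_n$. Moreover, as $u\downarrow0$,
\[
\lambda_c\big((1-u)\mu+u\mu'\big)=\lambda_c(\mu)\big(1+(1-\kappa)u+o(u)\big).
\]
\end{theorem}

\begin{remark}
Heavy tails do change the one-arm probability. A single disc may cover $B_n$, so $\pi_1(n)\ge c\int_{\rho>2n}\rho^2\,d\mu$, and by \eqref{eq:theta} the function $\theta$ may vanish at $\lambda_c$ more slowly than any power. The point of the proof is that large discs change the four-arm probability only by a bounded factor. A related statement for heavy-tailed holes in the triangular lattice is due to van den Berg and Nolin \cite{BN21}. There the arm exponents are known. Here they are not, and we do not determine them.
\end{remark}

\paragraph{Organisation of the paper}
Section~\ref{sec:prelim} collects standard tools and splits the discs into short and long ones. Section~\ref{sec:short} studies the arms made by the short discs. Section~\ref{sec:long} contains the key estimate, which puts the long discs back. Theorem~\ref{thm:scaling} is proved in Section~\ref{sec:scaling}, and the other two theorems in Section~\ref{sec:remaining}. Section~\ref{sec:questions} lists some open problems.

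\section{Background and preliminaries}\label{sec:prelim}

Choose the unit of length so that $\mu([2,3])>0$. This is harmless, since our estimates on $\pi_4$ hold with any fixed inner radius in place of $1$. Fix $c_0>0$ and a finite measure $\bar\nu$ with finite second moment. Let $\M$ be the convex set of measures $\nu$ on $(0,\infty)$ such that
\[
\nu([1,4])\ge c_0\qquad\text{and}\qquad\nu((t,\infty))\le\bar\nu((t,\infty))\ \text{ for all }t\ge0 .
\]
We take $c_0=\frac12\lambda_c\,\mu([2,3])$, and for $\bar\nu$ we take $2\lambda_c$ times the image of $\mu$ under $\rho\mapsto\rho+1$. In the proof of Theorem~\ref{thm:univ} we add $\mu'$ to $\bar\nu$. Set $\tau(t)=\int_{\rho>t}\rho^2\,d\bar\nu$, which tends to $0$ as $t\to\infty$. All constants and all $o(1)$ terms are uniform in $\nu\in\M$.

A \emph{rectangle of scale $n$} is a set $Q=[-a,a]\times[-b,b]$ with $a,b\in[n/2,2n]$. We write $\cross(Q)=\cross(a,b)$. The pair $(\nu,Q)$ is \emph{$\delta$-critical} if $\nu\in\M$ and $\P_\nu[\cross(Q)]\in[\delta,1-\delta]$.

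A \emph{cluster} of a set $\Omega$ is a component of $\OO\cap\Omega$ or of $\V\cap\Omega$. Almost surely, finitely many discs meet each bounded set and they are in general position. The usual planar duality between the colours therefore holds.

\subsection{Positive association}

Increasing events of a Poisson process are positively correlated. For this Harris--FKG inequality, and for the Mecke formula, see \cite{LP17}. We need the following classical consequence.

\begin{lemma}\label{lem:harris}
Let $E^+,F^+$ be increasing and $E^-,F^-$ decreasing events of a Poisson process of discs. Suppose that $F^+$ and $F^-$ depend only on disjoint sets of discs $S^+$ and $S^-$, that $E^-$ does not depend on $S^+$, and that $E^+$ does not depend on $S^-$. Then
\[
\P[E^+\cap E^-\cap F^+\cap F^-]\ge\P[E^+\cap E^-]\,\P[F^+]\,\P[F^-].
\]
\end{lemma}

\begin{proof}
Condition on the discs outside $S^+$ and apply the Harris--FKG inequality to $E^+$ and $F^+$. Then do the same with $S^-$, $E^-$ and $F^-$.
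\end{proof}

\subsection{Russo's formula}

Let $X$ be an event determined by the discs that meet a bounded set, and let $\nu_u=(1-u)\nu_0+u\nu_1$ with $\nu_0,\nu_1\in\M$. Then \cite[Chapter 19]{LP17}
\begin{equation}\label{eq:russo}
\frac{d}{du}\P_{\nu_u}[X]=\iint\E_{\nu_u}\big[1_X(\eta\cup\{B(z,\rho)\})-1_X(\eta)\big]\,dz\,(\nu_1-\nu_0)(d\rho).
\end{equation}
The formula also holds when the process is restricted to a fixed set of discs. A disc is \emph{pivotal} if adding it changes $1_X$.

\subsection{Long and short discs}

Call $B(x,\rho)$ \emph{long} if $\rho>|x|/10$, and \emph{short} otherwise. A long disc is contained in $B_{11\rho}$. The expected number of long discs is $100\pi\int\rho^2d\nu$, which is bounded. Let $\tP$ be the law of the short discs, that is, $\P=\P_\nu$ conditioned on having no long disc. We use three simple facts.
\begin{itemize}
\item[(S1)] $\tP\le C\,\P$.
\item[(S2)] No short disc meets both $B_r$ and $\{|z|\ge2r\}$. These two regions are therefore independent under $\tP$.
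\item[(S3)] Fix $M\ge11$. With probability $1-o(1)$ as $r\to\infty$, no disc of radius larger than $r/M$ meets $B_{Mr}$. On this event, removing the long discs, or those of radius larger than $r/M$, does not change the configuration in $\Ann(r,Mr)$.
\end{itemize}

\subsection{Crossing probabilities and RSW theory}

By \cite[Theorem 1]{KST23}, for each $k\ge1$ there is an increasing homeomorphism $\psi_k$ of $[0,1]$ such that
\begin{equation}\label{eq:rsw}
\P_\nu[\cross(km,m)]\ge\psi_k\big(\P_\nu[\cross(m,km)]\big),
\end{equation}
and likewise for the vacant set. That theorem concerns positively associated bond percolation with the symmetries of $\mathbb Z^2$. To obtain \eqref{eq:rsw}, apply it to the edges of $h\mathbb Z^2$ contained in $\OO$, or in $\V$, and let $h\to0$. Thus, for a given colour and for rectangles whose sides are comparable to $m$, if one crossing probability is bounded below then all of them are.

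\begin{lemma}\label{lem:rsw}
\emph{(i)} If $(\nu,Q)$ is $\delta$-critical of scale $n$, then for all $1\le m\le n$, both $\cross(km,m)$ and $\cross^*(km,m)$ have probability at least $c(k,\delta)>0$.

\emph{(ii)} There are $\delta_1,c>0$ such that the following holds for $\nu\in\M$ and $n$ large. If $\P_\nu[\cross(n)]\ge1-\delta_1$, then $B_n$ meets an unbounded occupied component with probability at least $c$. If $\P_\nu[\cross(n)]\le\delta_1$, the same holds for the vacant set.
\end{lemma}

\begin{proof}
We use a recursion in the style of \cite{Gou08,Pen18}. Keep only the discs of radius at most $t$, and let $q(t)$ and $q^*(t)$ be the probabilities that $\Ann(t,2t)$ then has an occupied or a vacant arm. An arm of $\Ann(128t,256t)$ crosses two distant translates of $\Ann(t,2t)$, taken from a family of bounded size. Hence
\[
q(128t)\le Cq(t)^2+C\int_{t<\rho\le128t}\rho^2\,d\nu,\qquad q^*(128t)\le Cq^*(t)^2 .
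\]
If $m$ is large and $\P_\nu[\cross(m)]$ is small, then the first seven terms of $\sum_{k\ge-3}q(2^km)$ are small by \eqref{eq:rsw}. By the recursion, so is the whole sum. The same holds for $q^*$ when $\P_\nu[\cross^*(m)]$ is small.

(i) A crossing of $Q$ crosses one of a bounded number of translates of $\Ann(t,2t)$, where $t=2^km\in[n/8,n/4]$. So neither sum can be small when $m$ is large and $m\le n$. This bounds $\P_\nu[\cross(m)]$ and $\P_\nu[\cross^*(m)]$ from below. For bounded $m$, such bounds follow from the definition of $\M$. Conclude by \eqref{eq:rsw}.

(ii) Consider an occupied circuit of short discs around $B_n$, whose farthest point has modulus in $[4t,8t)$ with $t=2^kn$. It uses discs of radius at most $t$, and it crosses one of a bounded number of translates of $\Ann(t,2t)$. If $\P_\nu[\cross(n)]$ is small, then with $\tP$-probability at least $1/2$ there is no such circuit for any $k$. In that case $B_n$ meets an unbounded vacant component, and (S1) concludes. Vacant circuits are bounded directly by $q^*$ in the same way.
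\end{proof}

From now on, unless stated otherwise, $(\nu,Q)$ is $\delta$-critical of a large scale $n$, and constants may depend on $\delta$. The radii $r\le R$ of annuli lie between a large constant $r_0$ and a constant multiple of $n$. We will increase $r_0$ finitely many times. Arm events hold by convention when $r\ge R$.

Let $\tp_1(r,R)$, $\tp_1^*(r,R)$ and $\tp_4(r,R)$ be the $\tP$-probabilities of an occupied arm, of a vacant arm and of $A_4(r,R)$. By (S3), the short discs satisfy the bounds of Lemma~\ref{lem:rsw}(i) in each dyadic annulus. The usual arguments with circuits give
\begin{equation}\label{eq:onearm}
c(r/R)^C\le\tp_1(r,R)\le C(r/R)^c,\qquad\tp_1(r,R)\asymp\t p_1(r,s)\,\tp_1(s,R)\quad(r\le s\le R),
\end{equation}
and the same for $\tp_1^*$.

Let $Z$ be the number of occupied clusters of an annulus that contain an arm. For any restriction of the process,
\begin{equation}\label{eq:clusters}
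\P[Z\ge k+1]\le\P[Z\ge k]\,\P[Z\ge1].
\end{equation}
Indeed, explore the clusters touching the inner circle one at a time, until $k$ of them have crossed. A disc meets an annulus in a connected set. A further cluster therefore uses only unrevealed discs, and these form a Poisson process of smaller intensity. Note that the number of vacant crossing clusters is at most $\max(Z,1)$, and that there are four alternating arms exactly when $Z\ge2$.

\section{Arms of short discs}\label{sec:short}

We prove that $\tp_4$ is quasi-multiplicative and decays with an exponent smaller than $2$. The scheme is Kesten's \cite{Kes87}. We never condition on a lowest crossing, since that would destroy the discs of all sizes along it. Arms are rerouted deterministically instead.

\subsection{Rerouting}

Let $\Omega$ be a rectangle, a ball or an annulus. In the last two cases, its \emph{sides} are its boundary circles. Call $S=\Omega\cap(z+\Ann(a,b))$ \emph{quiet} in either of the following cases.
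\begin{itemize}
\item $B(z,b)$ lies in the interior of $\Omega$, and $S$ does not contain four alternating arms.
\item $B(z,b)$ meets exactly one side of $\Omega$, this side cuts the annulus so that $S$ is a quadrilateral, and $S$ does not contain three arms of alternating colours.
\end{itemize}

\begin{lemma}\label{lem:reroute}
Let $S$ be quiet. Let $\gamma$ be a path of one colour in $\Omega$, which starts outside $B(z,b)$ and ends either outside $B(z,b)$ or on $\partial\Omega$. Then $\gamma\cup S$ contains a path with the same colour and starting point which avoids the interior of $B(z,a)$. It has the same endpoint as $\gamma$ if that endpoint is outside $B(z,b)$, and otherwise it ends on the same side of $\Omega$.
\end{lemma}

\begin{proof}
By duality, at most one cluster of $S$ of each colour contains an arm. In the second case, this cluster touches $\partial\Omega$, since otherwise there would be an arm of the other colour on each side of it. If $\gamma$ enters $B(z,a)$, it crosses $S$ before its first visit. From there, follow the crossing cluster to the last crossing of $S$ by $\gamma$ if $\gamma$ ends outside $B(z,b)$, and to $\partial\Omega$ otherwise.
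\end{proof}

An \emph{obstacle} for $\Ann(r,R)$ is a half-plane, or a disc of radius at least $R$, whose boundary meets $B_{r/2}$. For an obstacle $K$, let $T_K(r,R)$ be the event that the quadrilateral $\Ann(r,R)\setminus\mathrm{int}\,K$ contains three arms, the middle one having the colour opposite to the other two. For $r\le d\le R$, set
\[
E(r,d,R)=A_4(r,d)\cap T_K(4d,R).
\]
All our bounds are uniform in $K$.

Lemma~\ref{lem:reroute} describes pivotality. Let $X$ be the crossing event of a rectangle $\Omega$, or a one-arm or four-arm event of an annulus $\Omega$. Suppose that $B(z,R)$ meets at most one side of $\Omega$, and that $R$ does not exceed the radius of that side. Let $d$ be the point of $[r,R]$ closest to $\frac12\dist(z,\partial\Omega)$. Then:
\begin{equation}\label{eq:piv}
\parbox{0.82\textwidth}{\emph{if a change of the configuration in the interior of $B(z,r)$ changes $1_X$, then the translate of $E(r,d,R)$ to $z$ occurs.}}
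\end{equation}
Here $K$ is the hole of the annulus, or the half-plane outside $\Omega$ which touches it at the boundary point nearest to $z$. Indeed, if one of the two annuli in $E$ were quiet, the paths realising $X$ could be made to avoid the change.

\subsection{Three arms next to an obstacle}

Counting extremal points of clusters is a classical way to bound half-plane arm events \cite{Wer09}. Averaging over directions lets us use it before arms have been separated.

\begin{lemma}\label{lem:three}
For every obstacle $K$, we have $\tP[T_K(r,R)]\le C(r/R)^{5/4}$.
\end{lemma}

\begin{proof}
For a unit vector $e$, let $T(s,Ms)$ be the event with the obstacle $\{x\cdot e\ge s/2\}$. We claim that
\begin{equation}\label{eq:threeM}
\tP[T(s,Ms)]\le CM^{-3/2}\qquad\text{for }M\ge32\text{ and }s\ge s_0(M),
\end{equation}
with $C$ independent of $M$. If $2r\le s\le R/(4M^2)$, then $K$ contains $\{x\cdot e\ge s/2\}\cap B_{Ms}$ for a suitable $e$, so $T_K(r,R)$ implies $T(s,Ms)$. Fix $M$ large and apply \eqref{eq:threeM} and (S2) along a geometric sequence of scales of ratio $2M$. This gives the lemma.

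By (S3), it is enough to prove \eqref{eq:threeM} for the process of all discs of radius at most $s/2$, whose law is invariant under isometries. Set $\ell=Ms$ and fix the colour of the middle arm. Condition on the discs that do not meet $\Ann(2s,3s)$. They determine the configuration outside $B_{4s}$. Weaken $T(s,\ell)$ by letting the middle arm start at radius $4s$. Conditionally, the weakened event is monotone. So, by the Harris--FKG inequality, we may also require at constant cost that $\Ann(2s,3s)$ contain a circuit of the colour of the outer arms. The middle arm is then enclosed by this circuit and the outer arms. Its cluster in $B_\ell$ therefore lies in $\{x\cdot e\le s/2\}$.

Translate this event to $z\in B_{\ell/8}$. Then some cluster $H$ of $B_{\ell/2}$ crosses $\Ann(\ell/4,\ell/2)$ and satisfies
\begin{equation}\label{eq:counted}
\dist(z,H)\le4s,\qquad H\subset\{x:(x-z)\cdot e\le s/2\}.
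\end{equation}
By \eqref{eq:clusters}, the expected number of clusters crossing that annulus is bounded. For a fixed $H$, we bound the measure of the pairs $(z,e)$ satisfying \eqref{eq:counted}.

Let $H'$ be the convex hull of the $4s$-neighbourhood of $H$, and let $h(\vartheta)$ be its support function in the direction $e=e^{i\vartheta}$. The point $z$ lies in the cap of $H'$ of depth $5s$ in direction $e$. Let $b(\vartheta)$ be the breadth of this cap. Testing $h(\vartheta\pm t)$ on its two extreme points gives
\[
b(\vartheta)\sin t\le h(\vartheta+t)+h(\vartheta-t)-2(h(\vartheta)-5s)\cos t .
\]
Integrating with $t=M^{-1/2}$, we find $\int b(\vartheta)\,d\vartheta\le C\sqrt{s\ell}$. The pairs $(z,e)$ thus have measure at most $Cs\sqrt{s\ell}$, out of a total of order $\ell^2$. Taking expectations proves \eqref{eq:threeM}.
\end{proof}

\subsection{Separation and prolongation}

Let $R\ge16r$. Four alternating arms of $\Ann(r,R)$ are \emph{$\beta$-separated} at $s\in\{r,R\}$ if
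\begin{itemize}
\item the endpoint on $\partial B_s$ of each arm is at distance at least $\beta s$ from the other three arms;
\item no disc of radius larger than $\beta s/100$ meets $\Ann(r,R)\cap\Ann(s/2,2s)$.
\end{itemize}
Let $\Sep_\beta(r,R)$ be the event that there are four alternating arms which are $\beta$-separated at both ends.

\begin{lemma}\label{lem:sep}
For every $\eps>0$ there is $\beta>0$ such that the following holds for $s\in\{r,R\}$ large. There is an event $\mathrm{Bad}(s)$ of $\tP$-probability at most $\eps$, determined by the discs meeting $\Ann(r,R)\cap\Ann(s/2,2s)$, outside of which any four alternating arms can be rerouted in that region so as to be $\beta$-separated at $s$.

Any further paths of one colour, which stay on the same side of $\partial B_s$ as the arms and have both ends outside $\Ann(s/2,2s)$, can at the same time be rerouted to stay at distance $\beta s$ from the four endpoints.
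\end{lemma}

\begin{proof}
Set $b_1=1/100$. For $i=1,\dots,4$, choose $a_i\ll b_i$ and set $b_{i+1}=a_i/100$. Let $\beta=b_5$. Let $\mathrm{Bad}(s)$ be the event that the second condition of separation fails, or that $\Ann(r,R)\cap(z+\Ann(a_is,b_is))$ is not quiet for some $i\le4$ and some $z\in\partial B_s$. Use an $a_is$-net of $\partial B_s$, Lemma~\ref{lem:three} around each of its points, and (S3). We find
\[
\tP[\mathrm{Bad}(s)]\le C\sum_ia_i^{-1}(a_i/b_i)^{5/4}+o(1),
\]
which is at most $\eps$ if the $a_i$ are successively chosen small enough.

Outside $\mathrm{Bad}(s)$, proceed in four steps. At step $i$, let $z_i$ be the current endpoint of the $i$th arm. Use Lemma~\ref{lem:reroute} to make all the other paths avoid the interior of $B(z_i,a_is)$. The new pieces lie in $B(z_i,b_is)$. For $j<i$, we have $|z_i-z_j|\ge a_js/2>b_is$ by induction. So $z_j$ is kept, and its distance to the other paths decreases by at most $b_is$. In the end, each $z_j$ is at distance at least $a_js/2$ from the other paths. The arms still alternate, because their other endpoints have not moved.
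\end{proof}

\paragraph{Prolongation.}
Separated arms can be continued along prescribed routes. We describe the construction at one end; it can be performed at several ends at once.

Suppose that arms which are $\beta$-separated at $s$ exist with probability $p$. By the pigeonhole principle, there are deterministic points $z_1,\dots,z_4\in\partial B_s$, in cyclic order, for which the following has probability at least $c(\beta)p$. The large discs excluded by separation are absent, and the $i$th arm ends in $B(z_i,\beta s/100)$ and avoids $B(z_j,\beta s/2)$ for $j\ne i$. The requirement on the two occupied arms is an increasing event $E^+$, and that on the two vacant arms is a decreasing event $E^-$.

The \emph{corridor} of $z_i$ consists of the ring $z_i+\Ann(\beta s/20,\beta s/10)$ and of a tube, which leaves the annulus radially and then follows the prescribed route. Each corridor stays at distance at least $\beta s/10$ from the regions allowed to the other arms. Let $F^+$ be the event that the corridors of the two occupied arms each contain an occupied circuit in the ring, joined to an occupied path along the tube. Define $F^-$ likewise.

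Condition on the absence of the large discs above. Condition also on the absence of the discs which meet two corridors of different colours. Those not already excluded do not meet the annulus, so this second conditioning is independent of $E^+\cap E^-$. The conditioned process is Poisson, and Lemma~\ref{lem:harris} applies to it.

By Lemma~\ref{lem:rsw} and (S3), if $s$ is large, steering the arms over a bounded range of scales costs a factor $c(\beta)$. For longer routes, we first steer the arms into the sectors $|\arg z-j\pi/2|\le1/10$, and then follow these sectors. Each further factor $4$ in scale then costs a constant $c_1$ which does not depend on $\beta$. In the same way, two independent families of separated arms can be joined by four corridors with a ring at each end.

\begin{proposition}\label{prop:qm}
For $r\le s\le R$,
\[
\tp_4(r,R)\le C\,\tP[\Sep_{1/10}(r/4,4R)]\qquad\text{and}\qquad\tp_4(r,R)\asymp\tp_4(r,s)\,\tp_4(s,R).
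\]
\end{proposition}

\begin{proof}
Write $p=\tP[\Sep_{1/10}(r/4,4R)]$. Apply Lemma~\ref{lem:sep} with $\eps=c_1/4$. If $R\ge16r$, then (S2) gives
\[
\tp_4(r,R)\le\tP[\Sep_\beta(r,R)]+\eps\,\tp_4(4r,R)+\eps\,\tp_4(r,R/4).
\]
Iterate this until the ratio of the radii drops below $16$, which takes $k_0$ steps, say. Step $k$ produces $2^k$ terms of the form $\eps^k\,\tP[\Sep_\beta(4^ir,4^{i-k}R)]$. By prolongation, each is at most $C(\beta)(\eps/c_1)^kp$. The remainder is at most $(2\eps)^{k_0}$, while corridors alone give $p\ge c\,c_1^{k_0}$. Summing proves the first bound.

In particular, changing $r$ or $R$ by a bounded factor changes $\tp_4(r,R)$ by a bounded factor. With (S2), this gives the upper bound in the second statement. For the lower bound, join the arms of $\Sep_{1/10}(r,s/2)$ to those of $\Sep_{1/10}(2s,R)$.
\end{proof}

\subsection{A lower bound for four arms}

We use the following form \cite[Theorem 3.4]{FK96} of the influence inequality of \cite{BKKKL92}. For an event $X$ in a finite product of standard probability spaces, let $I_j$ be the probability that $1_X$ can be changed by changing the $j$th coordinate. Then
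\begin{equation}\label{eq:bkkkl}
\sum_jI_j\ge c\,\P[X](1-\P[X])\log\big(1/\max_jI_j\big).
\end{equation}

\begin{proposition}\label{prop:lower}
There is $\sigma\in(0,1/4]$ such that
\[
\tp_4(r,R)\ge c(r/R)^{2-2\sigma}\qquad\text{and}\qquad\tp_1^*(r,R)\le C(r/R)^{2\sigma}.
\]
Consequently, for $r\le s\le t$,
\begin{equation}\label{eq:growth}
s^2\,\tp_4(r,s)\le C(s/t)^{2\sigma}\,t^2\,\tp_4(r,t).
\end{equation}
\end{proposition}

\begin{proof}
Fix a large $M$ and let $r$ be large, with $Mr\le n$. Keep the discs of radius at most $r/20$, and group them according to the box of side $r/20$ that contains their centre. Let $X$ be the existence of an occupied arm in $\Ann(Mr,2Mr)$. Its probability is bounded away from $0$ and $1$, uniformly in $M$. By \eqref{eq:piv} with $R=Mr/10$, Lemma~\ref{lem:three} and (S3), the influence of a box is at most
\[
C\,\tp_4(r,d)\,(d/Mr)^{5/4}+o(1)\le CM^{-c}.
\]
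At most $CMs/r$ boxes of positive influence have $d\in[s,2s]$. Thus \eqref{eq:bkkkl} gives
\[
c\log M\le\sum_s(s/r)^2\,\tp_4(r,s)\,(s/Mr)^{1/4},
\]
where $s=2^kr\le Mr$. So there is $s\in[r,Mr]$ with $(s/r)^2\,\tp_4(r,s)\ge c\log M$.

Fix $M$ so that $c\log M$ exceeds $4$ and twice the constant of quasi-multiplicativity. Then $s\ge2r$, and we may repeat the argument from $s$. Each repetition multiplies the scale by at most $M$ and at least doubles $s^2\tp_4(r,s)$. This proves the first bound. The second holds by \eqref{eq:onearm} after decreasing $\sigma$, and \eqref{eq:growth} follows from Proposition~\ref{prop:qm}.
\end{proof}

\section{Long discs: a key observation}\label{sec:long}

A disc of radius $\rho$ passing at distance $d\ll\rho$ from the origin supplies an occupied arm at all scales between $d$ and $\rho$. This costs only a factor $d/\rho$, the proportion of its positions that are that close. However, the disc also acts as an obstacle for the three other arms, and the two effects together outweigh the gain. Set
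\[
W(r,d,R)=\tp_4(r,d)\,(d/R)^{1+\sigma}.
\]
For a long disc $D$ of radius $\rho_D$, let
\[
d_D=\max\big(r,\dist(0,\partial D)\big),\qquad\ell(D)=\max(1,\rho_D/d_D)^{1-\sigma}.
\]

\begin{proposition}\label{prop:long}
Conditionally on the long discs being $D_1,\dots,D_k$, the probability of $E(r,d,R)$ is at most
\begin{equation}\label{eq:cond}
C^{k+1}\,W(r,d,R)\prod_{i=1}^k\ell(D_i).
\end{equation}
Consequently, $\P[E(r,d,R)]\le C\,W(r,d,R)$. If we also require a long disc of radius larger than $t$, the bound improves to $C\,\tau(t)\,W(r,d,R)$.
\end{proposition}

\begin{proof}
Delete from $[r,R]$ all numbers within a factor $16$ of $d$, of some $d_{D_i}$, or of some $\rho_{D_i}$. At most $2k+2$ intervals $[s,t]$ remain. By (S2), the short discs in the corresponding annuli are independent.

Say that $D$ \emph{spans} $[s,t]$ if $d_D\le s/16$ and $\rho_D\ge16t$. It is then an obstacle for $\Ann(s,t)$. A long disc that does not span $[s,t]$ either misses $\Ann(s,t)$ or contains it, and in the latter case $E$ is impossible. We bound the conditional probability of the arms required in $\Ann(s,t)$.

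Suppose first that $t<d$, so that four arms are required.
\begin{itemize}
\item If no disc spans, the probability is $\tp_4(s,t)$.
\item If exactly one disc $D$ spans, some occupied crossing cluster is disjoint from $D$. It consists of short discs, and a vacant arm separates it from $D$ on each side. The short discs thus satisfy $T_D(s,t)$. By Lemma~\ref{lem:three} and Proposition~\ref{prop:lower}, the probability is at most $C(s/t)^{5/4}\le C\,\tp_4(s,t)\,(t/s)^{1-\sigma}$.
\item If two or more discs span, we use $1\le C\,\tp_4(s,t)\,(t/s)^{2(1-\sigma)}$.
\end{itemize}
Suppose now that $s>d$, so that three arms are required. If no disc spans, the probability is at most $C(s/t)^{1+\sigma}$ by Lemma~\ref{lem:three}. Otherwise we keep only a vacant arm, which has probability at most $C(s/t)^{2\sigma}=C(s/t)^{1+\sigma}(t/s)^{1-\sigma}$.

In all cases, each spanning disc contributes at most a factor $(t/s)^{1-\sigma}$. For a given $D$, the product of these factors is at most $\ell(D)$. The remaining factors multiply to at most $C^{k+1}W(r,d,R)$, by Proposition~\ref{prop:qm} and because we deleted only $2k+1$ intervals of bounded ratio. This proves \eqref{eq:cond}.

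Finally, since $\sigma>0$,
\[
\int_{|x|<10\rho}\ell(B(x,\rho))\,dx\le C\rho^2+C\rho\int_0^\rho(\rho/u)^{1-\sigma}\,du\le C\rho^2 .
\]
The long discs form a Poisson process, so $\E\prod_iC\ell(D_i)\le\exp(C\int\rho^2d\nu)$, which is bounded. The last assertion follows in the same way from the Mecke formula.
\end{proof}

We record the integral of this bound. Let $r\le t$, and let $z$ range over the points within distance $r$ of $\Omega$ in a region of diameter $O(t)$. In \eqref{eq:piv}, take for $R$ the minimum of $t/10$ and half the distance from $z$ to the second nearest side of $\Omega$. If this is less than $r$, set $d=R=r$. The points with $d\in[s,2s]$ and $R\in[s',2s']$ have area at most $Css'$. Summing over dyadic $r\le s\le s'\le t$ and using \eqref{eq:growth}, we get
\begin{equation}\label{eq:integral}
\int W(r,d,R)\,dz\le C\sum_{s\le s'}s^2\,\tp_4(r,s)\,(s/s')^\sigma\le C\,t^2\,\tp_4(r,t).
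\end{equation}
If $r\le\gamma t$, the points within distance $\gamma t$ of $\partial\Omega$ contribute at most $C\gamma^{2\sigma}t^2\,\tp_4(r,t)$.

\section{Proof of Theorem~\ref{thm:scaling}}\label{sec:scaling}

\subsection{Pivotal discs}

Set $N=n^2\,\tp_4(r_0,n)$, so that $N\ge cn^{2\sigma}$, and
\[
\Pi(\rho)=\int_{\R^2}\P_\nu\big[B(z,\rho)\text{ is pivotal for }\cross(Q)\big]\,dz,\qquad\Pi(0)=0 .
\]

\begin{proposition}\label{prop:Pi}
Let $(\nu,Q)$ be $\delta$-critical of large scale $n$.
\begin{itemize}
\item[(i)] $\P_\nu[A_4(1,n)]\asymp\tp_4(r_0,n)$. If $z\in Q$ is at distance at least $\gamma n$ from $\partial Q$, then $B(z,2)$ is pivotal with probability at least $c(\gamma)\,\tp_4(r_0,n)$.
\item[(ii)] $\Pi(\rho')-\Pi(\rho)\ge cN(\rho'-\rho)$ for $1/2\le\rho\le\rho'\le10$.
\item[(iii)] $0\le\Pi(\rho')-\Pi(\rho)\le CN(\rho'^2-\rho^2)$ for $0\le\rho\le\rho'$.
\end{itemize}
\end{proposition}

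\begin{proof}
Let $H_1$ be the union of the left side of $Q$ and the occupied clusters of $Q$ that touch it. Define $H_2$ in the same way for the right side. Set $g_i=\dist(\cdot,H_i)$ and $g=\max(g_1,g_2)$. As $Q$ is convex, $B(z,\rho)$ is pivotal exactly when $\cross(Q)$ fails and $g(z)\le\rho$.

\medskip\noindent\emph{Lower bounds.}
Take $z$ as the origin. With probability at least $c$, no long disc meets $\{|x|\ge r_0\}$. So, by Proposition~\ref{prop:qm}, the full process satisfies $\Sep_{1/10}(r_0,\gamma n/4)$ with probability at least $c\,\tp_4(r_0,n)$. Prolong the occupied arms outwards to the vertical sides of $Q$, and the vacant arms to the horizontal sides.

Inwards, join the two vacant arms through the vertical diameter of $B_{r_0/2}$. Continue the two occupied arms along the horizontal axis by chains of discs with radii in $[1,4]$, which avoid that diameter and come within distance $1/4$ of the origin. These inner requirements have probability at least $c(r_0)$. The same construction, with the arms prolonged to $\partial B_n$, bounds $\P_\nu[A_4(1,n)]$ from below. Together with Proposition~\ref{prop:long}, this proves (i).

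On the event just built, $\cross(Q)$ fails and $H_1$ avoids the right half of $B_{r_0/2}$. Take $r_0\ge100$. For $|y|\le1/4$ we then have $g(0,y)\le1/2$ and $g(10,y)\ge10$. Since $g$ is $1$-Lipschitz, the set $\{\rho<g\le\rho'\}\cap B_{11}$ has area at least $(\rho'-\rho)/2$. Summing over $cn^2$ well-spaced points $z$ proves (ii).

\medskip\noindent\emph{Upper bound.}
We first show that
\begin{equation}\label{eq:Pirho}
\Pi(\rho)\le CN\rho^2\qquad\text{for all }\rho>0 .
\end{equation}
For $\rho\ge n/100$, this follows from $\Pi(\rho)\le C\rho^2$. For $1\le\rho\le n/100$, take $r=\max(r_0,2\rho)$. By \eqref{eq:piv}, Proposition~\ref{prop:long} and \eqref{eq:integral},
\[
\Pi(\rho)\le Cn^2\,\tp_4(r,n)\le CN/\tp_4(r_0,r)\le CN\rho^2 .
\]
Let $\rho\le1$. A pivotal disc $B(z,\rho)$ meets the disjoint sets $H_1$ and $H_2$. So it meets the boundary circles of two distinct discs of $\eta$, or one such circle and a vertical side of $Q$. The centres of the circles of radius $\rho'$ which meet it have area at most $C\rho(1+\rho')$. Adding such a disc multiplies \eqref{eq:cond} by at most $C(1+\rho')$. (If it is short with respect to $z$, it lies in $B(z,2)$ and has no effect.) By the Mecke formula, each required circle therefore multiplies the bound $CW(r_0,d,R)$ by at most
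\[
C\rho\int(1+\rho')^2\,\nu(d\rho')\le C\rho .
\]
The first case thus contributes at most $CN\rho^2$. In the second case, $z$ lies in one of two strips of width $2\rho$, over which the integral of $W$ is at most $C\rho$. This proves \eqref{eq:Pirho}.

We pass to increments by a standard property of parallel sets. Let $g_1(x)=g_1(y)=t$, and let $x',y'$ be nearest points of $H_1$ to $x,y$. Then $(x-y)\cdot(x'-y')\ge0$. So moving $x$ and $y$ a distance $u\le t/2$ towards $x'$ and $y'$ at most halves their distance. Writing $\mathcal H^1$ for length, we get
\[
\mathcal H^1\{g_1=t,\ g_2\le t\}\le2\,\mathcal H^1\{g_1=t-u,\ g_2\le2t\}.
\]
Average over $u\in[0,t/2]$. By the coarea formula, the left side is at most $\frac4t\,\mathrm{Area}\{g\le2t\}$. The same holds with the indices exchanged. A second use of the coarea formula gives
\[
\Pi(\rho')-\Pi(\rho)\le\int_\rho^{\rho'}\frac8t\,\Pi(2t)\,dt,
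\]
and (iii) follows from \eqref{eq:Pirho}.
\end{proof}

\subsection{The critical window}

\begin{proposition}\label{prop:window}
Let $\delta\le\delta_0$, and let $(\lambda\mu,Q)$ be $\delta$-critical of large scale $n$. For $r_0\le r\le R\le n$, the probabilities $\tp_1(r,R)$, $\tp_1^*(r,R)$ and $\tp_4(r,R)$ at $\lambda$ are comparable to their values at $\lambda_c$. Moreover,
\begin{equation}\label{eq:window}
\frac d{d\lambda}\P_\lambda[\cross(Q)]\asymp\frac1{\alpha_n}.
\end{equation}
\end{proposition}

\begin{proof}
By monotonicity, all intensities between $\lambda_c$ and $\lambda$ are $\delta$-critical. At each of them, \eqref{eq:russo} and Proposition~\ref{prop:Pi} give
\begin{equation}\label{eq:dP}
\frac d{d\lambda}\P_\lambda[\cross(Q)]=\int\Pi\,d\mu\asymp N .
\end{equation}
Let $X$ be one of the three arm events in $\Ann(r_0,R)$. Consider a short disc $B(z,\rho)$ with $|z|\in[t,2t]$, and set $r'=\max(r_0,2\rho)$. If the disc is pivotal for $X$, then the arms of $X$ exist in $\Ann(r_0,t/4)$ and in $\Ann(8t,R)$. Also, the event in \eqref{eq:piv}, with inner radius $r'$, occurs in $B(z,t/10)$. These three events are independent under $\tP$. By quasi-multiplicativity, the first two have joint probability at most $C\,\tP[X]$. By (S1), Proposition~\ref{prop:long} and \eqref{eq:integral}, the integral in $z$ of the probability of the third is at most
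\[
Ct^2\,\tp_4(r',t)\le C(1+\rho)^2\,t^2\,\tp_4(r_0,t).
\]
For $t$ comparable to $r_0$ this bound is trivial. Integrate against $\mu$, and sum over dyadic $t$ using \eqref{eq:growth}. We obtain
\[
\Big|\frac d{d\lambda}\log\tP[X]\Big|\le CN\le C\,\frac d{d\lambda}\P_\lambda[\cross(Q)].
\]
The integral of the right side is bounded. This proves the first claim for $r=r_0$, and quasi-multiplicativity extends it to all $r$. In particular, $N$ is comparable to its value at $\lambda_c$, which is of order $1/\alpha_n$ by Proposition~\ref{prop:Pi}(i). So \eqref{eq:dP} gives \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Proposition~\ref{prop:Pi}(i) and \eqref{eq:growth} give $\alpha_n\le C(m/n)^{2\sigma}\alpha_m$ for $m\le n$, and in particular $\alpha_n\le Cn^{-2\sigma}$.

The length $L=L_\delta(\lambda)$ is finite and tends to infinity as $\lambda\to\lambda_c$. By continuity in $n$, the probability $\P_\lambda[\cross(L)]$ equals $\delta$ or $1-\delta$, so it differs from $\P_{\lambda_c}[\cross(L)]$ by at least $\delta$. Integrating \eqref{eq:window} gives $|\lambda-\lambda_c|\asymp\alpha_L$, which is \eqref{eq:kesten}. It follows that the lengths $L_\delta$ for different values of $\delta$ are comparable.

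We now compare the one-arm probabilities with those of the short discs. At any $\delta$-critical intensity,
\begin{align*}
\P_\lambda[0\leftrightarrow\partial B_n\text{ in }\V]&\asymp\tp_1^*(r_0,n),\\
\P_\lambda[0\leftrightarrow\partial B_n\text{ in }\OO]&\asymp\tp_1(r_0,n)+\int_{\rho>2r_0}\rho^2\,\tp_1(\rho,n)\,\mu(d\rho).
\end{align*}
In the first line, the upper bound is monotonicity. For the lower bound, require that there be no long disc and that $B_{r_0}$ be vacant. In the second line, suppose that the largest long disc has radius $\rho$. Then the arm beyond $B_{11\rho}$ is made of short discs, which gives the upper bound. For the lower bound, either require that $B_{r_0}$ be occupied, or require that there be exactly one long disc $B(x,\rho)$ and that $|x|\le\rho/2$.

By Proposition~\ref{prop:window}, the two probabilities at $n=L$ are comparable to $\pi_1^*(L)$ and $\pi_1(L)$. This gives the upper bounds in \eqref{eq:theta} and \eqref{eq:thetastar}. By \eqref{eq:onearm}, they change by a bounded factor when $n$ does, so for the lower bounds we may assume $\delta\le\delta_1$. Combine three events of the relevant colour: a path from $0$ to $\partial B_{2L}$, a circuit in $\Ann(L,2L)$, and an unbounded component meeting $B_L$. Lemma~\ref{lem:rsw} and the Harris--FKG inequality conclude the proof.
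\end{proof}

\section{Remaining proofs}\label{sec:remaining}

Fix $\delta\le\delta_0$ and a rectangle $Q$ of large scale $n$. Let $F(\nu)$ be the point of $[\delta,1-\delta]$ closest to $\P_\nu[\cross(Q)]$. By \eqref{eq:russo},
\begin{equation}\label{eq:compare}
\parbox{0.82\textwidth}{\emph{if $\int\Pi\,d(\nu_1-\nu_0)\ge0$ at every $\delta$-critical point of the segment from $\nu_0$ to $\nu_1$, then $F(\nu_0)\le F(\nu_1)$.}}
\end{equation}

\subsection{Widths of crossings}

Following \cite{MS22}, we relate widths to changes of the radii. For constant radii, such a change is a rescaling of the plane. In general it is not, and we use Proposition~\ref{prop:Pi} instead.

For small $\eps>0$, let $\mu^+_\eps$ be the image of $\mu$ under $\rho\mapsto\rho+\eps$. Let $\mu_\eps^-$ be its image under $\rho\mapsto\sqrt{\rho^2-\eps}$, the radii $\rho\le\sqrt\eps$ being discarded. We call this second operation \emph{shrinking}. By Proposition~\ref{prop:Pi},
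\[
\int\Pi\,d(\mu_\eps^+-\mu)\asymp\int\Pi\,d(\mu-\mu_\eps^-)\asymp\eps N\asymp\eps\int\Pi\,d\mu .
\]
So, by \eqref{eq:compare}, $F(\lambda_c\mu_\eps^\pm)$ lies between $F((\lambda_c\pm c\eps)\mu)$ and $F((\lambda_c\pm C\eps)\mu)$. With \eqref{eq:window}, we find $t_0,t_1>0$, depending on $\delta$, such that for all large $n$,
\begin{align}
\big|\P_{\lambda_c\mu_\eps^\pm}[\cross(Q)]-\P_{\lambda_c}[\cross(Q)]\big|\le\delta\qquad&\text{if }\eps=t_0\alpha_n,\label{eq:small}\\
\P_{\lambda_c\mu_\eps^-}[\cross(Q)]\le\delta,\quad\P_{\lambda_c\mu_\eps^+}[\cross(Q)]\ge1-\delta\qquad&\text{if }\eps=t_1\alpha_n.\label{eq:large}
\end{align}

\begin{lemma}\label{lem:aspect}
Let $Q_\gamma=[-(1+\gamma)n,(1+\gamma)n]\times[-(1-\gamma)n,(1-\gamma)n]$. Then
\[
\lim_{\gamma\to0}\limsup_{n\to\infty}\P_{\lambda_c}[\cross(n)\setminus\cross(Q_\gamma)]=0 .
\]
\end{lemma}

\begin{proof}
Fix $\gamma'\gg\gamma$. Outside an event of probability $C\gamma'^c+o(1)$, no path of either colour goes from distance $\gamma'n$ to distance $n/2$ from a corner of the square.

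Suppose that $\cross(n)$ holds and $\cross(n,(1-\gamma)n)$ fails. Remove the top and bottom strips of height $\gamma n$ from the square, one box of side at most $\gamma n$ at a time. Consider the box whose removal destroys the crossing. Occupied paths join it to the left and right sides, and a vacant path between them joins it to the opposite strip. The box is away from the corners, so it has three alternating arms in a half-plane up to distance $\gamma'n/2$. By Lemma~\ref{lem:three} and (S3), such a box exists with probability at most $C\gamma^{-1}(\gamma/\gamma')^{5/4}+o(1)$.

The passage from $\cross(n,(1-\gamma)n)$ to $\cross(Q_\gamma)$ is the same argument, applied to vertical vacant crossings. Let $\gamma\to0$, and then $\gamma'\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
The conditioning events have probability at least $2\delta_0$. It is therefore enough to make the unconditional probabilities of failure small.

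\medskip\noindent\textbf{Vacant crossings.}
We have $\w_n^*>2\eps$ exactly when a vacant crossing remains after all radii are increased by $\eps$. Hence $\P_{\lambda_c}[\w_n^*>2\eps]=1-\P_{\lambda_c\mu_\eps^+}[\cross(n)]$, and \eqref{eq:small} and \eqref{eq:large} give both bounds.

\medskip\noindent\textbf{Occupied crossings: lower bound.}
Suppose that two discs still intersect after shrinking. Each point of the segment between their centres lies in one of the shrunk discs. By Pythagoras' theorem, the perpendicular segment of half-length $\sqrt\eps$ at that point lies in the corresponding original disc. So the $\sqrt\eps$-neighbourhood of the segment is occupied.

With probability $1-o(1)$, all discs meeting $Q_\gamma$ have radius at most $\gamma n$. If the shrunk discs then cross $Q_\gamma$, the polygon through the centres of a crossing chain shows that $\w_n\ge2\sqrt\eps$. Take $\eps=t_0\alpha_n$, and apply \eqref{eq:small} and Lemma~\ref{lem:aspect}.

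\medskip\noindent\textbf{Occupied crossings: upper bound.}
Take $\eps=t_1\alpha_n$. We prove a converse to the previous implication. It can fail where many circles come close together, so we first exclude this.

The number of boundary circles which meet a given ball of radius $h\le1$ is Poisson, with mean at most $Ch$. Fix an integer $k$ and set $M=5k^2$. By a union bound over a $\sqrt\eps$-net, the probability that more than $k$ circles come within distance $(M+3)\sqrt\eps$ of some point of $[-n,n]^2$ is at most $C(k)\,n^2\eps^{k/2-1}$. As $\eps\le Cn^{-2\sigma}$, we may fix $k$ so that this tends to $0$. Assume from now on that there is no such point, and that all discs meeting $[-n-1,n+1]^2$ have radius at most $n/10$. We consider only these discs.

Suppose that $\w_n>2M\sqrt\eps$. Move a ball of radius $M\sqrt\eps$ inside $\OO$ along a crossing. Let $\mathcal D$ consist of the discs that meet the initial ball, and of the discs joined to one of those by a chain of intersections after shrinking. Let $U$ be the union of the discs of $\mathcal D$, with their original radii. We claim that $U$ meets the final ball.

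If it does not, then $U$ covers exactly half the area of the moving ball $B$ at some time. By the relative isoperimetric inequality, $\partial U$ has length at least $2M\sqrt\eps$ inside $B$. Since $B\subset\OO$, this part of $\partial U$ is covered by the arcs $\partial D\cap D'$ with $D\in\mathcal D$ and $D'\notin\mathcal D$.

For such a pair, $D\cap D'$ fits in a square of side $2\sqrt\eps$. This is clear if one of the radii is at most $\sqrt\eps$. Otherwise the shrunk discs are disjoint. Then $D\cap D'$ has extent less than $2\sqrt\eps$ along the line of the centres, and it stays within $\sqrt\eps$ of that line, by Pythagoras' theorem again. Each arc thus has length at most $8\sqrt\eps$. Also $D\not\subset D'$, since otherwise $D'$ would belong to $\mathcal D$. So if the arc meets $B$, both circles come within $(M+3)\sqrt\eps$ of the centre of $B$. There are at most $k^2$ such pairs, whence $2M\le8k^2$. This contradiction proves the claim.

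It follows that the shrunk discs satisfy $\cross(n/2,2n)$. By \eqref{eq:large}, this has probability at most $\delta$.
\end{proof}

\subsection{Changing the law of the radii}

We need a ratio limit theorem for pivotal discs. On lattices, such results go back to \cite{Kes86} for one arm and to \cite{GPS13} for four arms. We use the idea from \cite{GPS13} that an annulus with exactly four crossing clusters hides its inside from its outside.

\begin{lemma}\label{lem:ratio}
Fix $\rho,\gamma,\eps>0$. Let $(\nu,Q)$ and $(\nu,Q')$ be $\delta$-critical, of large enough scales $n$ and $n'$. Let $z\in Q$ and $z'\in Q'$ be at distances at least $\gamma n$ and $\gamma n'$ from the boundaries. Then the ratio
\[
\frac{\P_\nu[B(z,\rho)\text{ is pivotal for }\cross(Q)]}{\P_\nu[B(z,2)\text{ is pivotal for }\cross(Q)]}
\]
differs by at most $\eps$ from the same ratio for $(z',Q')$.
\end{lemma}

\begin{proof}
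Translate the rectangles so that $z=z'=0$. Constants may depend on $\rho$ and $\gamma$. Set $p=\tp_4(r_0,n)$ and $p'=\tp_4(r_0,n')$.

\medskip\noindent\emph{States.}
A \emph{state at level $s$} is a pair $\xi=(\xi^0,\xi^1)$, where $\xi^0$ is a finite set of discs contained in $B_{2s}$, and $\xi^1$ is $\xi^0$ with $B_\rho$ or $B_2$ added. We \emph{complete} a state by adding, to both of its members, the same independent process of short discs centred outside $B_s$. Adding only those centred in $B_{s'}$ gives a random state at level $s'$. Let $v(\xi)$ and $v'(\xi)$ be the probabilities that the two completed members disagree about $\cross(Q)$ and about $\cross(Q')$. Their means do not change when the level is raised.

Fix a large $s_0$. Let $m_\rho$ be the law of the state formed by the long discs, the short discs centred in $B_{s_0}$, and the added disc $B_\rho$, restricted to the event that no long disc has radius larger than $s_0/10$. Define $m_2$ in the same way. By Proposition~\ref{prop:long}, $m_\rho(v)$ and $m_2(v)$ are at most $Cp$, and they are within $C\tau(s_0/10)\,p$ of the two pivotal probabilities. By Proposition~\ref{prop:Pi}(i), $m_2(v)\ge cp$. The same statements hold for $v'$ and $p'$. It is therefore enough to compare $\zeta=m_\rho(v)/m_2(v)$ with $m_\rho(v')/m_2(v')$.

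At each level $s$, we discard the states that do not satisfy $A_4(\max(r_0,2\rho),s/2)$, as they have $v=v'=0$. The remaining mass is at most $C\,\tp_4(r_0,s)$.

Let $q(\xi)$ be the probability that $B_{16s}$ contains an occupied path of the completed $\xi^1$ and a vacant path of the completed $\xi^0$, whose four endpoints alternate on $\partial B_{16s}$. For $a>0$, for $s$ large and for $n\gg s$,
\begin{equation}\label{eq:harnack}
v(\xi)\le Cq(\xi)\,\tp_4(s,n),\qquad\text{and}\qquad v(\xi)\ge c(a)\,\tp_4(s,n)\ \text{ if }q(\xi)\ge a,
\end{equation}
and likewise for $v'$. The first bound follows from (S2). For the second, apply Lemma~\ref{lem:sep} at radius $16s$ with $\eps=a/2$; the bad event does not depend on $\xi$. The four end pieces of the two paths are the arms, and their middle pieces are the further paths. Then join them to the arms of $\Sep_{1/10}(32s,\gamma n/4)$, and prolong those to the sides of $Q$.

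\medskip\noindent\emph{Forgetting the state.}
Let $t=512s$ and $s'=Mt$, for a large constant $M$. Let $\omega$ be the set of short discs centred in $\Ann(t,Mt)$. It determines the number $Z$ of occupied crossing clusters of $\Ann(2t,Mt/2)$. Let $G$ be the set of $\omega$ for which $Z=2$, and for which $A_4(32s,Mt/2)$ and $A_4(2t,16Mt)$ both have conditional probability at least $c_2$. Then
\[
\tP[G]\ge\tp_4(32s,16Mt)-\tP[Z\ge3]-2c_2 .
\]
By \eqref{eq:clusters}, \eqref{eq:onearm} and Proposition~\ref{prop:qm}, the second term is at most half the first if $M$ is large. Fix such an $M$, and then $c_2$ so small that $\tP[G]\ge c$.

Call a state at level $s'$ \emph{linked} if $\omega\in G$ and if the two crossing clusters are joined in $B_{Mt/2}$ by its second member but not by its first. An occupied crossing can enter and leave $B_{2t}$ only through these two clusters. So, on linked states, $v$ and $v'$ depend only on $\omega$. Moreover, linked states have $q\ge c_2$, and hence $v\ge c\,\tp_4(s,n)$.

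If $q(\xi)\ge a$ and $\omega\in G$, then the new state is linked with conditional probability at least $c'(a)$. To see this, separate the paths in the definition of $q(\xi)$ at radius $16s$, and the arms of $A_4(32s,Mt/2)$ at radius $32s$. The two bad events depend on neither $\xi$ nor $\omega$. Then join the two families by corridors.

\medskip\noindent\emph{Cancellation.}
Start with $m^+=m_\rho$ and $m^-=\zeta m_2$, so that $m^+(v)=m^-(v)$. Suppose that, at level $s$, both measures give mass at least $a\,\tp_4(r_0,s)$ to $\{q\ge a\}$. Raise the level to $s'$. Each measure now has a part, carried by linked states, under which $\omega$ has the distribution $a\,c'(a)\,\tp_4(r_0,s)\,\tP|_G$. Remove these two parts. This preserves both $m^+(v)=m^-(v)$ and the value of $m^+(v')-m^-(v')$, and it lowers $m^\pm(v)$ by at least $c''(a)\,p$.

After at most $C/c''(a)$ steps, we therefore reach a level $s$ at which one of the two measures gives mass less than $a\,\tp_4(r_0,s)$ to $\{q\ge a\}$. By the first bound in \eqref{eq:harnack}, $m^+(v)=m^-(v)\le Ca\,p$. By the second, for any $b\ge a$, both measures give mass at most $Ca\,\tp_4(r_0,s)/c(b)$ to $\{q\ge b\}$. The first bound, now for $v'$, gives
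\[
|m_\rho(v')-\zeta m_2(v')|\le m^+(v')+m^-(v')\le C\big(b+a/c(b)\big)\,p'.
\]
Choose $b$ small, then $a$ small, then $s_0$ large, and finally $n$ and $n'$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Consider the measures $\nu=\lambda\mu+u\mu'$. For a fixed large square $Q'$, the pair $(\nu,Q')$ is $\delta$-critical when $(\lambda,u)$ is close to $(\lambda_c,0)$, and the ratio of Lemma~\ref{lem:ratio} at its centre is continuous in $(\lambda,u)$. So the lemma shows that the ratios converge to a limit $\varphi_0(\rho)$ as $n\to\infty$ and $(\lambda,u)\to(\lambda_c,0)$ along $\delta$-critical pairs. The convergence is uniform over points at distance at least $\gamma n$ from $\partial Q$. By the remark after \eqref{eq:integral}, the other points contribute at most $C(\rho)\gamma^{2\sigma}N$ to $\Pi(\rho)$. Hence $\Pi(\rho)/\Pi(2)\to\varphi_0(\rho)$.

By Proposition~\ref{prop:Pi}, $\varphi_0$ is continuous, non-decreasing and at most $C\rho^2$. It depends only on $\mu$, since it can be computed at $\nu=\lambda_c\mu$. Set $\varphi=\varphi_0/\int\varphi_0\,d\mu$. By dominated convergence, $\int\Pi\,d\mu'/\int\Pi\,d\mu\to\kappa$. Therefore, for any $\eps>0$, \eqref{eq:compare} gives
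\[
F\big((\lambda+(\kappa-\eps)u)\mu\big)\le F(\lambda\mu+u\mu')\le F\big((\lambda+(\kappa+\eps)u)\mu\big)
\]
for all large $n$, and all $(\lambda,u)$ in a neighbourhood of $(\lambda_c,0)$ that does not depend on $n$.

If $u\le A\alpha_n$, the two outer terms differ by at most $C(\delta)A\eps$, by \eqref{eq:window}. Letting $\eps\to0$ and then $\delta\to0$ proves the first assertion.

For the second, fix $(\lambda,u)$ and let $n\to\infty$. The measure $\lambda\mu+u\mu'$ is not subcritical if $\lambda+(\kappa-\eps)u>\lambda_c$, and it is not supercritical if $\lambda+(\kappa+\eps)u<\lambda_c$. Applied to the multiples of $(1-u)\mu+u\mu'$, this gives
\[
\lambda_c\big((1-u)\mu+u\mu'\big)\,\big(1-u+\kappa u+o(u)\big)=\lambda_c(\mu).\qedhere
\]
\end{proof}

\section{Questions}\label{sec:questions}

The main problem left open is the value of the exponents. Universality predicts $\alpha_n=n^{-3/4+o(1)}$, which by Theorem~\ref{thm:width} would give widths $n^{-3/4+o(1)}$ and $n^{-3/8+o(1)}$. A recent preprint \cite{OAI26} proves Cardy's formula for Voronoi percolation. Its argument exchanges the two colours, and the Boolean model has no such symmetry. Can one prove Cardy's formula for even one law of the radii?

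Our treatment of long discs uses that a large disc leaves only a half-plane to the other arms. A long needle instead supplies two occupied arms and obstructs almost nothing. Do the scaling relations hold for isotropic convex grains whose diameter has a finite second moment?

Finally, we have not considered the off-critical regimes of \cite{MS22} in which one conditions on an unlikely crossing. There the tail of $\mu$ should matter, since a single disc may be the cheapest way to cross a subcritical square. For which laws is the conditional occupied width still of order $n^{-1/2}$?

\end{document}
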